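\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Fixed Point Sets and Permutation Modules: The Obstruction Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sub}{\subset}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ntr}{N^{\rm tr}_Y}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group whose order is not a prime power. Cappell, Weinberger and Yan showed that the fixed sets of pseudo-equivalences to a finite $G$-complex $Y$ are governed by a group $N_Y$ of Euler characteristics, and left open what this group is. We determine $N_Y$ for all $G$ and $Y$, in terms of isomorphisms of integral permutation modules subject to explicit divisibility conditions. If $G$ is not hyperelementary, the answer reduces to modular representation theory. If $G$ is cyclic, we find a new obstruction in the first homology of centralizers, and obtain a closed formula for torsion free Farrell--Jones fundamental groups. In the presence of torsion, the answer can depend on a solution of Pell's equation.
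\end{abstract}

\section{Introduction}

Let $G$ be a finite group whose order is not a prime power. R. Oliver \cite{oliver} proved that a finite complex $F$ is the fixed set of a contractible finite $G$-complex exactly when $\chi(F)=1$ modulo an integer $n_G$. Cappell, Weinberger and Yan \cite{cwy} carried this over to arbitrary homotopy types, where the congruence becomes membership in a certain abelian group. The purpose of this paper is to determine that group.

We first recall their result. Throughout, $Y$ is a connected finite $G$-CW-complex, $\pi=\pi_1Y$, and $A=\pi_0Y^G$. A {\em pseudo-equivalence} is a $G$-map $X\to Y$ from a finite $G$-complex that becomes a homotopy equivalence when the actions are forgotten. For $f\colon F\to Y^G$ and $C\in A$, we write $F_C=f^{-1}(C)$. The following is \cite[Theorem 5 and Section 5]{cwy}.

\begin{theorem*}[Cappell, Weinberger, Yan]
The vectors $(\chi(F_C)-\chi(C))_{C\in A}$, for the fixed sets $F=X^G$ of all pseudo-equivalences $X\to Y$, form a subgroup $N_Y\sub\Z^A$. A map $F\to Y^G$ from a finite complex extends to a pseudo-equivalence with $X^G=F$ if and only if its vector lies in $N_Y$.
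\end{theorem*}

They placed $N_Y$ between $n_G\Z^A$ and the group of vectors with sum divisible by $n_G$. This settles the cases that $Y^G$ is connected or $n_G=1$. They also settled the case that $n_G=0$ and different components give non-conjugate lifts of $G$ to the universal cover. The general position of $N_Y$ between the two bounds was left open.

Let $\Gamma$ be the group of lifts of the action to the universal cover $\tilde Y$. It is an extension of $G$ by $\pi$. A {\em $G$-set over $Y$} is a finite $G$-set $S$ with a $G$-map $S\to Y$. It pulls back to a $\Gamma$-set $\tilde S$, each point of which has a {\em position} in $\tilde Y$. For two such sets, and $s\in\tilde S$, $t\in\tilde T$, we say that a subgroup $L\sub\Gamma_s\cap\Gamma_t$ {\em joins} $s$ and $t$ if their positions lie in one component of $\tilde Y^L$. Let
\[
d(s,t)=\gcd\{[\Gamma_s\cap\Gamma_t:L]\colon L\text{ joins $s$ and $t$}\}.
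\]

\begin{definition*}
A $\Z\Gamma$-homomorphism $u\colon\Z\tilde S\to\Z\tilde T$, $u(s)=\sum_tu_{ts}t$, is {\em adapted} if $d(s,t)$ divides $u_{ts}$ for all $s$ and $t$.
\end{definition*}

We write $S^G_C$ for the set of $G$-fixed points of $S$ lying over $C$.

\begin{theorem}\label{main}
A vector $a\in\Z^A$ lies in $N_Y$ if and only if there are $G$-sets $S,T$ over $Y$ and an adapted isomorphism $\Z\tilde S\to\Z\tilde T$, such that
\[
a_C=|T^G_C|-|S^G_C|\quad\text{for all }C\in A.
\]
\end{theorem}

In particular, $N_Y$ depends only on $\Gamma\to G$ and the action of $\Gamma$ on the system of components of the fixed sets in $\tilde Y$. We actually prove more: Theorem \ref{delta} describes the possible Euler characteristics of the fixed sets of all subgroups simultaneously.

The rest of the paper evaluates the criterion. Recall that $G$ is {\em $q$-hyperelementary} if it has a cyclic normal subgroup of $q$-power index, and {\em $p$-hypoelementary} if its Sylow $p$-subgroup is normal with cyclic quotient.

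For a prime $p$, let $P=O_p(G)$ be the largest normal $p$-subgroup. Let $D$ be a component of $Y^P$ meeting $Y^G$, and let $\hat D$ be a component of its preimage in $\tilde Y$. A unique lift $\tilde P\sub\Gamma$ of $P$ fixes $\hat D$ pointwise. Let $W_D$ be the stabilizer of $\hat D$ modulo $\tilde P$. A $G/P$-set $S$ over $D$ pulls back to a $W_D$-set $\hat S$ over $\hat D$. We define $N^p_Y$ to be the group of $a\in\Z^A$ such that, for every $D$, there are finite $G/P$-sets $S,T$ over $D$ with
\[
a_C=|T^G_C|-|S^G_C|\ \text{ for }C\sub D,\qquad
\F_p\hat S\cong\F_p\hat T\ \text{ as $\F_pW_D$-modules}.
\]
No divisibility condition is imposed here.

\begin{theorem}\label{modular}
Suppose $G$ is not cyclic. Let $N'$ be the intersection in $\Z^A$ of the groups $N^p_Y$, over the primes $p$ dividing $|G|$ for which $G/O_p(G)$ is hyperelementary. If $G$ is not hyperelementary, then $N_Y=N'$. If $G$ is $q$-hyperelementary, then $N_Y$ is a subgroup of $q$-power index in $N'$.
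\end{theorem}

Call $\pi$ a {\em Farrell--Jones group} if it satisfies the $K$-theoretic Farrell--Jones conjecture with coefficients and finite wreath products. The class contains the finite, hyperbolic, CAT(0) and virtually solvable groups, and is closed under passing to subgroups and finite index overgroups (see \cite{klr}). For such $\pi$, Theorem \ref{colimit} expresses $N^p_Y$ through representations of the finite subgroups of $W_D$.

We have $n_G=0$ exactly when $G$ is $p$-hypoelementary for some $p$. Call $C,C'\in A$ {\em $p$-equivalent} if they have lifts to $\tilde Y$ that lie in the same $\hat D$ and have the same isotropy group. Let $\Ntr$ consist of the vectors with sum zero on each $p$-equivalence class, for every $p$ such that $G$ is $p$-hypoelementary. The Hattori--Stallings trace gives $N_Y\sub\Ntr$ \cite[Section 6]{cwy}. We find exactly when these trace conditions are sufficient.

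\begin{theorem}\label{trace}
Suppose $n_G=0$. Then $N_Y=\Ntr$ for all $Y$ if and only if every cyclic normal subgroup of prime power index in $G$ (index $1$ included) has prime power order. If $G$ is not cyclic, then $N_Y$ always has finite index in $\Ntr$.
\end{theorem}

For cyclic $G$, even the rank of $N_Y$ can be smaller than that of $\Ntr$. Let $J\sub\Gamma$ be a lift of $G$ with $\tilde Y^J\ne\emptyset$. Let $J_p$ be its Sylow subgroups, for the $k$ primes $p$ dividing $|G|$, and let $Z_J$ be its centralizer in $\pi$. Then $Z_J$ acts on the set $A_p$ of $J$-invariant components of $\tilde Y^{J_p}$. Put
\[
M_J=\{(m_p)\in\oplus_p\Z A_p\colon\text{all $m_p$ have the same coefficient sum}\},
\]
and let $M_Y=\oplus_{(J)}H_0(Z_J;M_J)$, with one $J$ from each conjugacy class. A component $C\in A$ lifts to a component of $\tilde Y^J$ for exactly one of these $J$, and the lift is unique up to $Z_J$. The lift lies in one $v_p\in A_p$ for each $p$. Sending $C$ to $(v_p)$ defines a homomorphism
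\[
\mu\colon\Z^A\to M_Y.
\]

\begin{theorem}\label{cyclic}
Suppose $G$ is cyclic.
\begin{enumerate}
\item We have $\ker\mu\sub N_Y$.
\item Every homomorphism $M_Y\to\Z$ vanishes on $\mu(N_Y)$. If all $H_1(Z_J)$ are finitely generated, then $\ker\mu$ has finite index in $N_Y$.
\item If $\pi$ is a torsion free Farrell--Jones group, then $N_Y=\ker\mu$.
\end{enumerate}
\end{theorem}

Since $(\oplus_p\Z A_p)/M_J\cong\Z^{k-1}$, there is an exact sequence
\begin{equation}\label{seq}
\oplus_pH_1(Z_J;\Z A_p)\to H_1(Z_J)^{k-1}\to H_0(Z_J;M_J)\to\oplus_p\Z[A_p/Z_J].
\end{equation}
The last term records the trace conditions. The new obstruction comes from $H_1(Z_J)^{k-1}$, and is already nonzero for $\pi=\Z$. It resembles the $K_{-1}$-obstruction for semi-free actions in \cite[Example 2]{cwy1}.

\begin{remark}
Theorem \ref{main} has no exceptions, but we do not obtain a simpler formula in every case. For non-cyclic $q$-hyperelementary $G$, we do not evaluate the $q$-power index in Theorem \ref{modular}. For cyclic $G$, the formula $N_Y=\ker\mu$ is false in general. Section \ref{examples} gives one construction with $\pi=\Z_2$ for which the formula holds when $G=\Z_6$, and fails when $G=\Z_{21}$ because $55^2-21\cdot12^2=1$.
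\end{remark}

For $Y$ a point, the link between contractible $G$-complexes and integral permutation modules is due to Oliver \cite{oliver3,oliver4}. Oliver and Petrie \cite{op} treated simply connected targets, and Morimoto and Iizuka \cite{mi} finite fundamental groups, by means of resolutions and projective obstructions. Our proof of Theorem \ref{main} uses neither. Its necessity half refines the splitting theorem of Kropholler and Wall \cite{kw} for acyclic complexes (see also \cite{hy}). Its sufficiency half uses the classical pinch maps of representation spheres, as in \cite[Lemma 12]{cwy}.

Here is the plan of the paper. Section \ref{category} sets up the algebra, and Section \ref{realize} proves Theorem \ref{main}. Section \ref{noncyclic} proves Theorems \ref{modular} and \ref{trace}. The first two parts of Theorem \ref{cyclic} are proved in Section \ref{secondary}, and the third in Section \ref{assembly}. Section \ref{examples} contains the examples.

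\section{Permutation Modules over a Complex}
\label{category}

Let a group $\Lambda$ act on a connected $\Lambda$-CW-complex $E$ with finite isotropy groups. A {\em set over $E$} is a $\Lambda$-set with finitely many orbits and an equivariant position map to $E$. We define $d(s,t)$ and adapted homomorphisms as before. The index of a joining subgroup $L$ is the greatest common divisor of the indices of the Sylow subgroups of $L$, and these also join. Therefore only subgroups of prime power order are needed to compute $d(s,t)$.

A {\em span} between sets over $E$ is a pair of equivariant maps $S\leftarrow\Sigma\to T$, such that $\Sigma$ has finitely many orbits and the isotropy group of each point of $\Sigma$ joins its two images. The matrix of the span counts the points of $\Sigma$ over each pair $(s,t)$. For $\Sigma=\Lambda/L$, the matrix is supported on one orbit of pairs, where its value is $[\Lambda_s\cap\Lambda_t:L]$. Hence the adapted homomorphisms are exactly the integer combinations of matrices of spans.

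The product of two such matrices is the matrix of the fibre product, which is again a span. So the sets over $E$ and the adapted homomorphisms form an additive category $\mc P(\Lambda,E)$. Moving the positions by an equivariant homotopy does not change the isomorphism class of an object. If $\Lambda/H$ is an orbit over $E$ and $L\sub H$, then the transfer and the projection
\begin{equation}\label{transfer}
\Z[\Lambda/H]\to\Z[\Lambda/L]\to\Z[\Lambda/H]
\end{equation}
are adapted, and their composition is multiplication by $[H:L]$.

We write $\mc P_Y=\mc P(\Gamma,\tilde Y)$. Its objects correspond to the $G$-sets over $Y$. We write $\mc P/p$ for the category with the morphism groups tensored with $\F_p$. By $K_0$ we mean the Grothendieck group of the idempotent completion. Two objects have the same class in $K_0$ if and only if they become isomorphic after adding a third object.

Every $\Z G$-homomorphism $\alpha\colon\Z U\to\Z U'$ between permutation modules is a combination of spans of finite $G$-sets. Taking products of spans shows that, for adapted $u$ from $S$ to $T$, the map $\alpha\otimes u$ from $U\times S$ to $U'\times T$ is adapted. Homomorphisms between permutation modules over $\F_p$ lift to $\Z$, because they are matrices constant on orbits. Thus permutation $\F_pG$-modules, and their direct summands, act on the idempotent completion of $\mc P_Y/p$.

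For a finite $p$-subgroup $P\sub\Lambda$ and a $P$-equivariant map $u\colon\Z S\to\Z T$, let $u^P\colon\F_p[S^P]\to\F_p[T^P]$ be the submatrix on the fixed points, reduced mod $p$. This is the Brauer construction \cite{broue}.

\begin{lemma}\label{brauer}
We have $(vu)^P=v^Pu^P$. If $u$ is adapted, then $u^P$ is block diagonal with respect to the components of $E^P$.
\end{lemma}

\begin{proof}
For $P$-fixed $r,s$, the nontrivial $P$-orbits of $t$ contribute multiples of $p$ to $\sum_tv_{rt}u_{ts}$. This gives the first claim. If $P$ fixes $s,t$ and $p\nmid d(s,t)$, then some joining subgroup contains a Sylow $p$-subgroup of $\Lambda_s\cap\Lambda_t$. Its conjugates in $\Lambda_s\cap\Lambda_t$ also join $s$ and $t$, and one of them contains $P$. Hence $P$ joins $s$ and $t$.
\end{proof}

\section{Realization of Euler Characteristics}
\label{realize}

Let $\Omega(Y)$ be the Grothendieck group of $G$-sets over $Y$, with $G$-homotopic maps to $Y$ identified. It is a module over the Burnside ring $\Omega(G)$. A finite $G$-complex $X$ with a $G$-map to $Y$ has a class $[X]\in\Omega(Y)$. This is the alternating sum of its sets of cells, each cell being placed at the image of its center. Let $\Delta(Y)$ be the set of $[X]-[Y]$ for all pseudo-equivalences $X\to Y$.

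Define $\nu\colon\Omega(Y)\to\Z^A$ by $\nu[S]=(|S^G_C|)_C$. Then $N_Y=\nu(\Delta(Y))$, so Theorem \ref{main} follows from the next result, which holds for every finite group.

\begin{theorem}\label{delta}
For $x\in\Omega(Y)$, the following are equivalent.
\begin{enumerate}
\item $x\in\Delta(Y)$.
\item $x$ maps to zero in $K_0(\mc P_Y)$.
\item $x=[T]-[S]$, and there is an adapted bijection $u\colon\Z\tilde S\to\Z\tilde T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3).

We prove that (1) implies (2). Let $X'$ be the mapping cylinder of a cellular pseudo-equivalence $X\to Y$, and let $B$ be the cellular chain complex of $(\tilde X',\tilde X)$. If a cell $t$ occurs in the boundary of a cell $s$, then $\Gamma_s\sub\Gamma_t$ and $\Gamma_s$ joins them, so $d(s,t)=1$. Thus $B$ is a bounded complex in $\mc P_Y$, with Euler characteristic $[Y]-[X]$.

We claim that the complex $\mc P_Y(R,B)$ is acyclic for every object $R$. Given the claim, we take $R=B_0,B_1,\dots$ to construct a contraction $\delta$ of $B$ in $\mc P_Y$. Then $\pa+\delta\colon B_{\rm odd}\to B_{\rm even}$ is an isomorphism, and (2) follows.

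For the claim, we may assume that $R$ is one orbit $\Gamma r$, with isotropy group $H$. Then $\mc P_Y(R,B)$ is the subcomplex of the invariants $B^H$ with basis $d(r,t)\sum_{t'\in Ht}t'$. It suffices to show that it is acyclic over $\Q$ and over every $\F_p$. Over $\Q$ it is $(B\otimes\Q)^H$, which is acyclic. Over $\F_p$, we may use \eqref{transfer} to replace $H$ by a Sylow subgroup. So assume that $H$ is a $p$-group.

For $L\sub H$, let $B(L)$ be the subquotient of $B$ spanned by the cells with $H_t=L$. The chain complex of $((\tilde X')^L,\tilde X^L)$ is $\F_p$-acyclic by Smith theory, and has a filtration with subquotients $B(L')$, $L\sub L'\sub H$. By downward induction, every $B(L)\otimes\F_p$ is acyclic. It is a bounded complex of free $\F_p[N_HL/L]$-modules, and is therefore contractible. Hence $B(L)^{N_HL}$ is $\F_p$-acyclic.

Now filter $B^H$ by the order of $H_t$. The associated graded complex is the sum of the $B(L)^{N_HL}$ over the conjugacy classes of $L$. Each of these splits further, according to the $N_HL$-orbit of the component of $\tilde Y^L$ over which a cell lies. On each resulting summand, $d(r,t)$ is constant. So the associated graded complex of $\mc P_Y(R,B)$ is isomorphic to that of $B^H$, and is $\F_p$-acyclic. This proves the claim.

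It remains to prove that (3) implies (1). We may assume that $S$ and $T$ map to vertices of $Y$. Let $V={\mathbb C}G\oplus{\mathbb C}$, of real dimension $n\ge4$, and let $S^V=V\cup\infty$. Form $Y_T$ by attaching $T\times S^V$ to $Y$ along $T\times\infty$, and let $\rho\colon Y_T\to Y$ be the retraction. Then $H_*(\tilde Y_T,\tilde Y)=\Z\tilde T$, concentrated in degree $n$.

Fix $s\in\tilde S$, and use its position as the base point. Consider the group of based $\Gamma_s$-homotopy classes of maps $S^V\to\tilde Y_T$ that become trivial after composing with $\tilde\rho$. The Hurewicz map is a homomorphism from this group to $\Z\tilde T$. We show that its image contains $u(s)$.

Suppose $L$ joins $s$ and $t$. Take the sphere at $t$, and drag its base point along a path in $\tilde Y^L$ to the position of $s$. This gives a based $L$-map $S^V\to\tilde Y_T$. Its composition with $\tilde\rho$ factors through an interval, and is $L$-null-homotopic. Choose $v\in V$ whose isotropy group in $\Gamma_s$ is $L$, and collapse the complement of small disks around the orbit of $v$. We get a $\Gamma_s$-map
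\[
S^V\to(\Gamma_s)_+\wedge_LS^V\to\tilde Y_T,
\]
which lies in our group. Since the action on $V$ preserves orientation, its homology class is $\sum_{h\in\Gamma_s/L}ht$. As $u$ is adapted, $u(s)$ is an integer combination of such classes.

Doing this for one $s$ in each orbit gives a $G$-map $S\times S^V\to Y_T$, which we take to be cellular. Attach $S\times cS^V$ along this map, where $c$ denotes the cone, to get a finite $G$-complex $X$. The null-homotopies extend $\rho$ to a $G$-retraction $X\to Y$. We have $\pi_1X=\pi_1Y$, and $H_*(\tilde X,\tilde Y)$ is the homology of $u\colon\Z\tilde S\to\Z\tilde T$, which is zero. So $X\to Y$ is a pseudo-equivalence.

All fixed sets of $S^V$ are even dimensional spheres, so $[S^V]=2$ in $\Omega(G)$. Therefore $[X]-[Y]=([S^V]-1)[T]+(1-[S^V])[S]=[T]-[S]$.
\end{proof}

\section{Non-cyclic Groups}
\label{noncyclic}

The passage from $\F_p$ to $\Z$ uses the following lemma. The idea of squaring a locally trivial class goes back to Swan \cite{swan}.

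\begin{lemma}\label{square}
Suppose $x\in\Omega(Y)$, $b=[U']-[U]\in\Omega(G)$, and the $G$-modules $\F_rU$ and $\F_rU'$ are isomorphic for all primes $r\ne p$. If they are also isomorphic for $r=p$, or if $x$ vanishes in $K_0(\mc P_Y/p)$, then $b^2x\in\Delta(Y)$.
\end{lemma}

\begin{proof}
By lifting the isomorphisms and using the Chinese remainder theorem, we first choose a $G$-map $\alpha\colon\Z U\to\Z U'$ with nonzero determinant, and then another such map $\alpha'$ with $\gcd(\det\alpha,\det\alpha')=p^j$. In the first case we can take $j=0$. The adjugate matrix is a null-homotopy of multiplication by $\det\alpha$ on the cone of $\alpha$, and similarly for $\alpha'$. So $p^j$ is null-homotopic on the tensor product $B$ of the two cones, which has Euler characteristic $b^2$. If $j=0$, then $B\otimes S$ is contractible in $\mc P_Y$ for every $S$, and we are done by Theorem \ref{delta}.

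In the second case, write $x=[T]-[S]$, with an adapted $u$ from $S$ to $T$ that is invertible in $\mc P_Y/p$. Let $B'$ be the cone of $u$. Lifting the inverse gives $\delta$ with $1-\pa\delta-\delta\pa=p\theta$ on $B'$. Here $\theta$ is a chain map, because the morphism groups are torsion free. Then $1\simeq p^j\theta^j$ on $B'$. Hence $B\otimes B'$ is contractible, and its Euler characteristic is $b^2x$.
\end{proof}

\begin{lemma}\label{modp}
We have $N_Y\sub N^p_Y$. Every element of $N^p_Y$ is $\nu(x)$ for some $x\in\Omega(Y)$ that vanishes in $K_0(\mc P_Y/p)$.
\end{lemma}

\begin{proof}
Let $P=O_p(G)$. The space $\hat D$ is a component of $\tilde Y^{\tilde P}$. If $u$ is an adapted isomorphism, then by Lemma \ref{brauer}, the block of $u^{\tilde P}$ over $\hat D$ is an isomorphism of $\F_pW_D$-modules. This proves the first claim.

For the second, we may treat one $D$ at a time. Let $S,T$ be $G/P$-sets over $D$ with $\F_p\hat S\cong\F_p\hat T$. Lift the isomorphism and its inverse to $\Z$, and induce from the stabilizer of $\hat D$ to $\Gamma$. The resulting maps $u,v$ need not be adapted. However, if $U$ is a free $G/P$-set, then all points of $U\times\tilde S$ and $U\times\tilde T$ over $\hat D$ have isotropy group $\tilde P$, and $d=1$ between them. So $1_U\otimes u$ and $1_U\otimes v$ are inverse isomorphisms in $\mc P_Y/p$. They commute with the endomorphisms of $\F_pU$. It follows that $[T]-[S]\in K_0(\mc P_Y/p)$ is annihilated by every finitely generated projective $\F_p[G/P]$-module.

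Let $\mc S$ be the complex of nontrivial $p$-subgroups of $G/P$. It has no $G$-fixed point, since $O_p(G/P)=1$. By Webb's theorem \cite{webb}, its augmented chain complex over $\F_p$ is the direct sum of a contractible complex and a complex of projective $\F_p[G/P]$-modules. Therefore $x=(1-[\mc S])([T]-[S])$ vanishes in $K_0(\mc P_Y/p)$, and $\nu(x)=\nu([T]-[S])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
By Lemma \ref{modp}, $N_Y\sub N'$. For a prime $q$, let $K=O^q(G)$ be the smallest normal subgroup of $q$-power index. It is cyclic exactly when $G$ is $q$-hyperelementary. This happens for at most one $q$, since otherwise all Sylow subgroups of $G$ are normal and cyclic. So it suffices to prove that, if $K$ is not cyclic and $a\in N'$, then a multiple of $a$ prime to $q$ lies in $N_Y$.

By Dress's description of the idempotents in $\Omega(G)\otimes\Z_{(q)}$ \cite{dress}, there are $b=[U']-[U]$ and an integer $m$ prime to $q$, such that $|U'^H|-|U^H|$ is $m$ for $H\supset K$, and is zero for all other $H$. By Conlon's theorem \cite{conlon}, $\F_rU\cong\F_rU'$ if $U$ and $U'$ have equally many fixed points under each $r$-hypoelementary subgroup. So $\F_rU\cong\F_rU'$ whenever $K$ is not $r$-hypoelementary.

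A group that is hypoelementary for two primes embeds in the product of its two cyclic quotients and has cyclic Sylow subgroups, so it is cyclic. Hence $K$ is $p$-hypoelementary for at most one $p$. If there is no such $p$, take any $x$ with $\nu(x)=a$. If there is one, then $p$ divides $|G|$ and $G/O_p(G)$ is $q$-hyperelementary. So $a\in N^p_Y$, and we take $x$ from Lemma \ref{modp}. In both cases, Lemma \ref{square} gives $m^2a=\nu(b^2x)\in N_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
A cyclic $G$ violates the condition on normal subgroups, and Example \ref{circle} gives $Y$ with $N_Y\ne\Ntr$. So assume that $G$ is not cyclic. Then it is $p$-hypoelementary for a unique $p$, with Sylow subgroup $P\ne1$.

We have $\Ntr\sub N^p_Y$, because $p$-equivalent fixed points give isomorphic $W_D$-sets. The reverse inclusion is the argument of \cite[Theorem 14]{cwy}. Namely, an isomorphism over $\F_p$ lifts to one over $\Z/p^j$ for every $j$. At a generator of the isotropy group of a lift of $C$, the Hattori--Stallings rank of $(\Z/p^j)\hat S$ is $|G/P|^{-1}$ times the number of fixed points of $S$ over the class of $C$.

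The proof of Theorem \ref{modular} uses only the condition $a\in N^p_Y$ for this $p$. Therefore $N_Y$ has finite index in $\Ntr$, with equality if $G$ is not hyperelementary.

Suppose $G$ satisfies the condition on normal subgroups, and $K=O^q(G)$ is cyclic. If $q=p$, then $G=P\times K$, and the product of $K$ with a central subgroup of order $p$ violates the condition. So $q\ne p$, and $K=P$. Then $G=P\rtimes Q$ for a cyclic $q$-group $Q$, and the condition forces $Q$ to act faithfully on the cyclic group $P$. Such an action is free on $P-\{1\}$. Hence $|Q|$ divides $m-1$, where $m=|P|$, and distinct points of $G/Q$ have trivial common isotropy.

Let $y_0,y_1\in\hat D$ be fixed by the same lift of $G$, which we identify with $G$. Let $S$ consist of a fixed point at $y_0$ and an orbit $G/Q$ at $y_1$. Let $T$ consist of a fixed point at $y_1$ and an orbit $G/Q$ at $y_0$. With $e$ the column of $m$ ones, consider the $G$-map $\Z S\to\Z T$ with matrix
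\[
\begin{pmatrix}1-m&(m-2)e^t\\ e&I-ee^t\end{pmatrix}.
\]
Its determinant is $(1-m)^2-m(m-2)=1$. It is adapted: between the two fixed points $d$ divides $|Q|$, the other diagonal entries vanish, and $d=1$ for all remaining entries. Inducing to $\Gamma$, we see that the difference of two $p$-equivalent components lies in $N_Y$. So $N_Y=\Ntr$.

Conversely, suppose $H$ is a cyclic normal subgroup of $q$-power index, whose order is not a prime power. Let $R\ne1$ be a Sylow $r$-subgroup of $H$ with $r\ne p$. Let $Y$ be the suspension of $G/P$, made simply connected by attaching free $2$-cells. Then $Y^P$ is connected, and $Y^G=Y^H=Y^R$ consists of two points. So $(-1,1)\in\Ntr$. For a pseudo-equivalence $X\to Y$, the trace conditions for $H$ at the prime $r$ say that the part of $X^H$ over either point has Euler characteristic $1$. The $q$-group $G/H$ acts on this part. Hence $N_Y\sub q\Z^2$, and $N_Y\ne\Ntr$.
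\end{proof}

\section{Cyclic Groups}
\label{secondary}

In this section $G$ is cyclic of order $n$.

\begin{proof}[Proof of the first part of Theorem \ref{cyclic}]
We enlarge $\tilde Y$ so that every tuple $v=(v_p)\in\prod_pA_p$, for each chosen $J$, comes from a fixed point. Pick a point in each $v_p$. These define a $J$-map $\sqcup_pJ/J_p\to\tilde Y$, along which we attach $\Gamma\times_Jc(\sqcup_pJ/J_p)$. Let $E$ be the result of doing this for all $J$ and $v$.

A nontrivial $p$-subgroup $P$ fixes either nothing in a given cone, or a translate of $c(J/J_p)$. The latter is attached within one component of $\tilde Y^P$, because $v_p$ is $J$-invariant. So $\pi_0\tilde Y^P=\pi_0E^P$, and $\mc P_Y$ is a full subcategory of $\mc P(\Gamma,E)$. By \eqref{transfer}, each orbit over $E$ is a retract of a sum of orbits with prime power isotropy, and these can be moved into $\tilde Y$. Therefore the two categories have the same $K_0$.

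Let $\langle v\rangle\in K_0(\mc P_Y)$ be the class of the orbit $\Gamma/J$ at the cone point for $v$. For two $J$-fixed points with tuples $v$ and $w$, the number $d$ divides $\prod_{v_p\ne w_p}|J_p|$. In particular, every $J$-fixed point with tuple $v$ gives the class $\langle v\rangle$. It follows that $\langle zv\rangle=\langle v\rangle$ for $z\in Z_J$.

Let $v',w'$ be obtained from $v,w$ by exchanging their $p$-th coordinates. Write $n=n_pn'$ with $n_p=|J_p|$, and choose integers with $\alpha n_p^2+\beta n'^2=1$. The matrix
\[
\begin{pmatrix}\alpha n_p&-\beta n'\\ n'&n_p\end{pmatrix}
\]
and its inverse are adapted. So $\langle v\rangle+\langle w\rangle=\langle v'\rangle+\langle w'\rangle$.

These exchange relations present $M_J$. Indeed, they express every tuple through a base tuple and the tuples differing from it in one coordinate, and those form a basis of $M_J$. Thus $v\mapsto\langle v\rangle$ defines a homomorphism $M_Y\to K_0(\mc P_Y)$. For points $y_C\in C$, it sends $\mu(a)$ to the class of $\sum a_C[y_C]$. If $\mu(a)=0$, then Theorem \ref{delta} gives $a\in N_Y$.
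\end{proof}

For the second part we need a secondary trace. Fix an adapted isomorphism $u\colon\Z\tilde S\to\Z\tilde T$, a lift $J$ with generator $\gamma$, and $Z=Z_J$.

Call $s'\in\tilde S$ a {\em successor} of $s$ if $(u^{-1})_{s't}u_{ts}\ne0$ for some $t$. The relation is $\Gamma$-invariant. Each point has finitely many successors, including itself. Since $\tilde S/\pi$ and the isotropy groups are finite, we have the following for every $l$.
\begin{enumerate}
\item[(a)] The elements of $\Gamma$ that move some point by at most $l$ successor steps form finitely many $\pi$-conjugacy classes.
\item[(b)] The points that $\gamma$ moves by at most $l$ steps form finitely many $Z$-orbits.
\end{enumerate}
For (b), write such a point as $gs_0$, with $g\in\pi$ and $s_0$ in a finite set. Then $g^{-1}\gamma g$ lies in a finite set, and determines the coset $Zg$.

A {\em height} is a $J$-invariant function $h\colon\tilde S\sqcup\tilde T\to\Z$ satisfying $h(zs)=h(s)+\phi(z)$ for a homomorphism $\phi\colon Z\to\Z$. By (b), the following sum is finite:
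\[
I(h)=\sum_{(s,t)\in(\tilde S\times\tilde T)/Z}(u^{-1})_{\gamma s,t}\,u_{ts}\,(h(t)-h(s)).
\]
It is additive in $h$. If $\phi=0$, then we may sum the two terms separately, and get
\begin{equation}\label{invariant}
I(h)=\sum_{t\in\tilde T^J/Z}h(t)-\sum_{s\in\tilde S^J/Z}h(s).
\end{equation}

\begin{lemma}\label{vanish}
Suppose that, for some prime $p$ dividing $n$ and every $v\in A_p$, the height $h$ is constant on the $J_p$-fixed points of $\tilde S\sqcup\tilde T$ with position in $v$. Then $I(h)=0$.
\end{lemma}

The proof adapts the $p$-th power argument used by Linnell \cite{linnell} for the Bass conjecture.

\begin{proof}
For $c\in\Z$, let $f_c$ and $f'_c$ be the coordinate projections of $\Z\tilde S$ and $\Z\tilde T$ onto the points of height $\ge c$. Let $e_c=u^{-1}f'_cu$. Then $e_c$ and $f_c$ are idempotents commuting with $J$, and
\[
I(h)=\sum_{s\in\tilde S/Z}\sum_c(e_c-f_c)_{\gamma s,s}.
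\]
By Lemma \ref{brauer}, $e_c^{J_p}$ and $f_c^{J_p}$ are block diagonal. By the hypothesis, they agree on the blocks indexed by $A_p$.

Fix $k\ge1$, and let $\ell$ be a large power of $p$. A {\em chain} is a pair $(x,c)$, where $c\in\Z$ and $x=(x_i)_{i\in\Z}$ is a sequence of successors with $x_{i+\ell}=\gamma x_i$. Its weight is
\[
w(x,c)=\prod_{i=0}^{\ell-1}(e_c)_{x_{i+1},x_i}-\prod_{i=0}^{\ell-1}(f_c)_{x_{i+1},x_i}.
\]
The group $Z$ acts freely by $z(x,c)=(zx,c+\phi(z))$, preserving weights. For given $x$, the weight vanishes when $|c|$ is large. So by (b), only finitely many $Z$-orbits have nonzero weight. Since $e_c^\ell=e_c$ and $f_c^\ell=f_c$, the sum of the weights of the $Z$-orbits is $I(h)$.

Let $n'=n/|J_p|$, and let $\sigma$ shift the sequences by $n'$. Then $\sigma$ has $p$-power order, commutes with $Z$, and preserves weights. Its orbits of size at least $p^k$ on the set of chains modulo $Z$ contribute multiples of $p^k$.

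Consider a chain whose $\sigma$-orbit modulo $Z$ has size $p^j<p^k$. Then $x_{i+n'p^j}=zx_i$ for all $i$, where $z\in Z$ has $p$-power order. By (a), this order is bounded by some $p^b$ that depends on $k$ but not on $\ell$. We take $\ell\ge p^{2k+b}$. Then
\[
\gamma^{n'}x=\sigma^\ell x=z^{\ell/p^j}x=x,
\]
so all $x_i$ are fixed by $J_p$. The two sequences of matrix entries along $x$ have periods $\ell$ and $n'p^j$, and hence period $p^j$. Therefore $w(x,c)=\alpha^{\ell/p^j}-\beta^{\ell/p^j}$, where $\alpha,\beta$ are the products over one period.

If $x$ stays in one component of $\tilde Y^{J_p}$, then the component is $\gamma$-invariant, and $\alpha=\beta$ mod $p$. If some step changes the component, then $\alpha=\beta=0$ mod $p$. In both cases $p^k$ divides $w(x,c)$. So $p^k$ divides $I(h)$ for every $k$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{cyclic}]
Let $a=\nu([T]-[S])\in N_Y$, with $u$ as above. Let $\lambda\colon M_J\to\Z$ be a $Z$-invariant homomorphism. Since $(\oplus_p\Z A_p)/M_J$ is free abelian, we have $\lambda(v)=\sum_p\lambda_p(v_p)$ for some functions $\lambda_p\colon A_p\to\Z$. By invariance, $\sum_p(\lambda_p(zv_p)-\lambda_p(v_p))=0$ for all tuples $v$. So each term is independent of $v_p$, and defines a homomorphism $\phi_p\colon Z\to\Z$. We have $\sum_p\phi_p=0$.

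Set $h_p=\lambda_p(v)$ on the $J_p$-fixed points with position in $v\in A_p$. Extend this over the other orbits of $Z\times J$ to a height with homomorphism $\phi_p$. This is possible because the isotropy groups are finite. Lemma \ref{vanish} gives $I(h_p)=0$. The height $h=\sum_ph_p$ is $Z$-invariant, and by \eqref{invariant}, $I(h)$ is the value of $\lambda$ on the $J$-component of $\mu(a)$. Hence this value is zero.

If all $H_1(Z_J)$ are finitely generated, then by \eqref{seq}, $M_Y$ is the direct sum of a finitely generated group and a free abelian group. So $\mu(N_Y)$ is finite.
\end{proof}

\section{Reduction to Finite Subgroups}
\label{assembly}

We use Weibel's homotopy $K$-theory $KH$ \cite{weibel}. It receives a natural map from $K$-theory, which is an equivalence for regular rings. It satisfies excision, ignores nilpotent ideals, and commutes with filtered colimits. We need two further facts.

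First, let $\mc A$ be a full additive subcategory of $\mc B$, and let $\mc B/\mc A$ be the quotient by the morphisms factoring through $\mc A$. Then
\begin{equation}\label{fibre}
KH(\mc A)\to KH(\mc B)\to KH(\mc B/\mc A)
\end{equation}
is a fibre sequence. Indeed, the Verdier quotient of the categories of perfect complexes is generated by the objects of $\mc B$. The mapping complexes between these objects are connective, and their $H_0$ are the morphism groups of $\mc B/\mc A$. So \eqref{fibre} follows from the theorem of Land and Tamme \cite[Proposition 3.14]{lt} that $KH$ is a localizing invariant whose value on a connective algebra depends only on $\pi_0$.

Second, let $W$ be a Farrell--Jones group and $R$ a ring. Then the assembly map $H^W_*(\underline EW;KH_R)\to KH_*(RW)$ is an isomorphism, where $\underline EW$ is the classifying space for the finite subgroups \cite[Theorem 8.4]{bl}.

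Let $\Lambda,E$ be as in Section \ref{category}. For a $\Lambda$-set $O$, consider the sets over $E$ equipped with an equivariant map to $O$. Take as morphisms the adapted matrices that only link points with the same image in $O$. This gives a category $\mc P(O)$, functorial in $O$, with $\mc P(\Lambda/H)\simeq\mc P(H,E)$. Let ${\bf E}(O)$ be either $KH(\mc P(O))$ or $KH(\mc P(O)/p)$.

\begin{lemma}\label{fj}
Suppose $\Lambda$ has a Farrell--Jones subgroup of finite index that acts freely on $E$. Then $H^\Lambda_*(\underline E\Lambda;{\bf E})\to\pi_*{\bf E}(\Lambda/\Lambda)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\mc P^i(O)$ consist of the sets whose isotropy groups have order at most $i$. This is a finite filtration. By \eqref{fibre}, it suffices to treat the quotients $\mc P^i(O)/\mc P^{i-1}(O)$.

A morphism factors through $\mc P^{i-1}(O)$ exactly when it is a combination of spans $\Lambda/L'$ with $|L'|<i$. So an orbit of pairs $(s,t)$ contributes to the quotient only if $\Lambda_s=\Lambda_t=L$ has order $i$ and joins $s$ and $t$. Its contribution is $R_L$, the quotient of $\Z$ (or of $\F_p$) by the indices of the proper subgroups of $L$.

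For such $L$ and a component $\alpha$ of $E^L$, let $W$ be the stabilizer of $\alpha$ in $N_\Lambda L/L$. It is a Farrell--Jones group by the hypothesis. Place $\Lambda/L$ at a point of $\alpha$. Its maps to $O$ are the points of $O^L$, and the morphisms in the quotient between two of these form the free $R_L$-module on the elements of $W$ carrying one to the other. Therefore, naturally in $O$, the quotient is the direct sum, over the conjugacy classes of $(L,\alpha)$, of the $R_L$-linearized transport groupoids of $W$ on $O^L$.

The homology theory defined by such a summand is $X\mapsto H^W_*(X^L;KH_{R_L})$. Since $(\underline E\Lambda)^L$ is a model for $\underline EW$, its assembly map is an isomorphism.
\end{proof}

We first apply the lemma to $N^p_Y$. Let $\mc F_D$ be the family of subgroups of $W_D$ that fix a point of $\hat D$. For finite $H\sub W_D$, let ${\rm pp}(H)$ be the Grothendieck group, under direct sum, of the summands of permutation $\F_pH$-modules with isotropy in $\mc F_D$. Form $\colim_H{\rm pp}(H)$ with respect to induction and conjugation. For $L\in\mc F_D$, let $1_L$ be the class of the trivial $L$-module. For $C\sub D$, let $W_C$ be the isotropy group of a point of $\hat D$ over $C$.

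\begin{theorem}\label{colimit}
Suppose $\pi$ is a Farrell--Jones group. Then $a\in N^p_Y$ if and only if, for every $D$, the element $\sum_{C\sub D}a_C1_{W_C}$ of $\colim_H{\rm pp}(H)$ is an integer combination of classes $1_L$, with $L\in\mc F_D$ not mapping onto $G/O_p(G)$.
\end{theorem}

\begin{proof}
Let $\Lambda=W_D$, and let $E$ be the classifying space of $\mc F_D$. Then all homomorphisms are adapted. For finite $H$, the endomorphism rings in $\mc P(H,E)/p$ are finite. So its $KH$ is connective, with $KH_0=K_0={\rm pp}(H)$. By Lemma \ref{fj}, the composition
\[
\colim_H{\rm pp}(H)\to K_0(\mc P(W_D,E)/p)\to KH_0(\mc P(W_D,E)/p)
\]
is bijective. Thus $\hat S$ and $\hat T$ have the same class in the colimit exactly when $\F_p\hat S$ and $\F_p\hat T$ become isomorphic after adding a permutation module with isotropy in $\mc F_D$. Such a module comes from a set over $\hat D$, and adding this set to both sides does not change $a$.
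\end{proof}

\begin{example}
Let $G=P\times Q$, for a non-cyclic $p$-group $P$ and a non-cyclic $q$-group $Q$, with $p\ne q$. Let $\pi$ be a torsion free Farrell--Jones group. Then $a\in N_Y$ if and only if its sum over each $p$-equivalence class is divisible by $q$, and its sum over each $q$-equivalence class is divisible by $p$.

By Theorem \ref{modular}, it suffices to identify $N^p_Y$. The finite subgroups of $W_D$ embed in $Q$. So there is a homomorphism on the colimit that is the dimension mod $q$ on the conjugates of $W_C$, and zero on the other subgroups. This gives the necessity of the congruences. Conversely, differences of $p$-equivalent components lie in $N^p_Y$. So does $q\Z^A$, because $Q$ has a quotient $H=\Z_q^2$, and $\F_pH\oplus\F_p^q\cong\oplus_{|L|=q}\F_p[H/L]$.
\end{example}

We return to cyclic $G$. Fix $J$, and write $\mc P_H=\mc P(H,\tilde Y)$ for $H\sub J$.

\begin{lemma}\label{connective}
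The spectrum $KH(\mc P_H)$ is connective, and $K_0(\mc P_H)\to KH_0(\mc P_H)$ is onto.
\end{lemma}

\begin{proof}
By passing to a filtered colimit, it suffices to treat the endomorphism ring $\mathfrak A$ of one object. We may assume that the object contains every orbit $H/L$, placed at a $J$-fixed point. The ring $\mathfrak A$ is an order in a semisimple algebra Morita equivalent to $\Q H$. Choose a maximal order $\mathfrak M\supset\mathfrak A$, and $m>0$ with $I=m\mathfrak M\sub\mathfrak A$.

The ring $\mathfrak M$ is regular. For a finite ring, $KH$ is connective, $K_0=KH_0$, and $K_1\to KH_1$ is onto. Comparing the Mayer--Vietoris sequences for $K$ \cite[Theorem XII.8.3]{bass} and for $KH$, we find that $K_0(\mathfrak A)\to KH_0(\mathfrak A)$ is onto, that $KH_i(\mathfrak A)=0$ for $i<-1$, and that $KH_{-1}(\mathfrak A)$ is a quotient of the cokernel of $K_0(\mathfrak A/I)\to K_0(\mathfrak M/I)$.

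Since $\mathfrak M$ is maximal, we have
\[
K_0(\mathfrak M/I)=\oplus_{p\mid m}K_0(\mathfrak M\otimes\hat\Z_p)=\oplus_{p\mid m}K_0(\hat\Q_pH).
\]
In the $p$-th summand, the image contains the rationalizations of all direct summands of the modules $\hat\Z_p[H/L]$. Write $H=H_p\times H'$, with $H_p$ the Sylow $p$-subgroup. An irreducible $\hat\Q_pH$-module is the tensor product of an irreducible $H_p$-module and an irreducible $H'$-module, since the corresponding fields are totally ramified and unramified. The first factor is a virtual permutation module. The second comes from a summand of $\hat\Z_pH'$. So the cokernel is zero.
\end{proof}

\begin{proof}[Proof of the third part of Theorem \ref{cyclic}]
Fix $J$, with generator $\gamma$ and $Z=Z_J$. Since $\pi$ is torsion free, $J$ is a maximal finite subgroup of $\Gamma$. Its normalizer is $Z\times J$. Let $\mc F$ be the family of finite subgroups not conjugate to $J$, and let $B$ be the classifying space of $J$ for its proper subgroups. Inspecting the fixed sets shows that
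\[
\underline E\Gamma=E_{\mc F}\Gamma\cup\Gamma\times_{Z\times J}(EZ\times cB),
\]
attached along $EZ\times B$ by the classifying map. Take ${\bf E}(O)=KH(\mc P(O))$. By Lemma \ref{connective} and the equivariant Atiyah--Hirzebruch spectral sequence,
\[
H_0^\Gamma(\underline E\Gamma,E_{\mc F}\Gamma;{\bf E})=H_0(Z;\Phi),
\]
where $\Phi$ is $KH_0(\mc P_J)$ modulo the classes induced from proper subgroups. So Lemma \ref{fj} gives a homomorphism
\begin{equation}\label{collapse}
K_0(\mc P_Y)\to KH_0(\mc P_Y)\to H_0(Z;\Phi).
\end{equation}
It kills the orbits whose isotropy is not conjugate to $J$. It sends the orbit $\Gamma/J$ at $y\in\tilde Y^J$ to the class of the one point $J$-set at $y$.

It remains to map $\Phi$ to $M_J$. For $v\in A_p$, the $v$-block of the Brauer construction at $J_p$ is an additive functor from $\mc P_J$ to the modules over the semisimple ring $\F_p[J/J_p]$. Take the Brauer character at $\gamma$, with values in $\Z[\zeta_n]$, and apply a fixed additive retraction $\Z[\zeta_n]\to\Z$. Using these numbers as coefficients, we get a $Z$-equivariant homomorphism
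\[
\beta\colon KH_0(\mc P_J)\to\oplus_p\Z A_p.
\]
By Lemma \ref{connective}, we may verify its properties on summands $U$ of permutation lattices.

The blocks not indexed by $A_p$ are moved by $\gamma$, and do not contribute to the character. So the sum of the characters over $A_p$ is the character of the whole Brauer construction of $U$. This is the integer ${\rm tr}(\gamma|U)$. Indeed, over a large unramified extension $\mc O$ of $\hat\Z_p$, the lattice $U$ is a sum of modules $\mc O[J_p/L]\otimes\psi$, with $\psi$ a character of $J/J_p$, and for these the equality is clear. Hence $\beta$ takes values in $M_J$.

If $U$ is induced from a proper subgroup $H$, then its blocks are zero when $J_p\not\sub H$, and are induced from $H/J_p$ otherwise. In both cases the characters vanish at $\gamma$. So $\beta$ induces $\Phi\to M_J$, and sends the one point set at $y$ to the tuple of $y$.

Composing with \eqref{collapse}, we see that the $J$-component of $\mu\nu\colon\Omega(Y)\to M_Y$ factors through $K_0(\mc P_Y)$. By Theorem \ref{delta}, $\mu(N_Y)=0$.
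\end{proof}

\section{Actions with Two Fixed Points}
\label{examples}

Let $G$ be cyclic with Sylow subgroups $G_r$, and fix distinct primes $p,q$ dividing $|G|$. Let $\pi=\langle z\rangle$ be cyclic of order $m$, where $m=0$ means infinite.

Form a graph with vertices $\pi\times\{y_0,y_1\}$. For each $g\in\pi$ and each prime $r$ dividing $|G|$, join $(g,y_0)$ by an orbit $G/G_r$ of edges to $(gz,y_1)$ if $r=p$, and to $(g,y_1)$ otherwise. Take the quotient by $\pi$, and attach finitely many free orbits of $2$-cells to make the fundamental group $\pi$. We get a $G$-complex $Y$ with $\Gamma=\pi\times G$ and $Y^G=\{y_0,y_1\}$.

Each $A_r$ is a copy of $\pi$, and $\mu(-1,1)$ is represented by $z^{-1}-1$ in the $p$-th coordinate. This element is killed by $m$ in $M_Y$. The invariant homomorphism $(v_r)\mapsto v_qv_p^{-1}\in\pi$ sends it to $z$. Therefore
\[
\ker\mu=m\Z(-1,1)\sub N_Y\sub\Ntr=\Z(-1,1).
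\]

\begin{example}\label{circle}
For $\pi=\Z$, the second part of Theorem \ref{cyclic} gives $N_Y=0$. The trace conditions allow Euler characteristic to be moved freely between $y_0$ and $y_1$, but in fact none can be moved.
\end{example}

\begin{example}
Let $\pi=\Z_2$, $G=\Z_{21}$ and $p=7$. We show that $N_Y=\Z(-1,1)\ne\ker\mu$.

For $r=3,7$, let $G_r$ act on $U_r=\F_r\cup\infty$ by translation. Let $\alpha_r$ be the Paley conference matrix on $U_r$. Its $(i,j)$ entry is the Legendre symbol of $i-j$, and its entries at $(\infty,j)$, $(i,\infty)$, $(\infty,\infty)$ are $1$, $-1$, $0$. It is $G_r$-equivariant, and $\alpha_r^2=-r$. On $U=U_3\times U_7$, the matrix $\beta=\alpha_3\otimes\alpha_7$ satisfies $\beta^2=21$. It vanishes between two points fixed by $G_3$, and between two points fixed by $G_7$.

Let $S$ and $T$ be the copies of $U$ at $y_0$ and $y_1$, and let
\[
u=(28+6\beta)-(27+6\beta)z.
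\]
For the coefficient of $1$, we have $d=7$ between points fixed by $G_7$, and $d=1$ otherwise. For the coefficient of $z$, we have $d=3$ between points fixed by $G_3$, and $d=1$ otherwise. So $u$ is adapted. It becomes $1$ at $z=1$, and $55+12\beta$ at $z=-1$. Since $55^2-21\cdot12^2=1$, replacing $\beta$ by $-\beta$ gives its inverse. As $U$ has one fixed point, $(-1,1)\in N_Y$.
\end{example}

\begin{example}
Let $\pi=\Z_2$ and $G=\Z_6$. We show that $N_Y=2\Z(-1,1)=\ker\mu$.

Let $\mc O=\Z[\zeta_3]$. If $\alpha+\beta z$ is a unit of $\mc O\pi$, then $\alpha\pm\beta$ are units congruent mod $2$, and so are equal up to sign. Hence $(\mc O\pi)^\times=\mc O^\times\times\pi$.

Let $u$ be an adapted isomorphism with $\nu([T]-[S])=(-j,j)$. We may move all non-fixed orbits to $y_0$. For a character $\psi\colon G\to\mc O^\times$, the $\psi$-eigenspace of $\mc O\tilde S$ is a free $\mc O\pi$-module. It has one basis element, a twisted orbit sum, for each orbit of $S$ with isotropy in $\ker\psi$. The same holds for $T$. Let $\theta(\psi)\in\pi$ be the $\pi$-part of the determinant of $u$ between these eigenspaces.

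Let $\psi_r$ be a character of order $r$, and let $\psi$ be trivial on $G_r$. Modulo the prime of $\mc O$ over $r$, the basis for $\psi\psi_r$ becomes the part of the basis for $\psi$ given by the orbits not fixed by $G_r$. The map on the quotient is induced by $u^{G_r}$. So $\theta(\psi)\theta(\psi\psi_r)^{-1}$ is the $\pi$-part of the determinant of $u^{G_r}$ on the $\psi$-eigenspace.

By Lemma \ref{brauer}, the entries of $u^{G_q}$ lie in $\F_q$. The entry of $u^{G_p}$ from a point at $y_i$ to a point at $y_{i'}$ lies in $\F_pz^{i'-i}$. Only $G$-fixed points lie at $y_1$. Therefore
\[
\theta(1)=\theta(\psi_q)=\theta(\psi_p\psi_q)=\theta(\psi_p),\qquad
\theta(1)=z^j\theta(\psi_p),
\]
and $j$ is even.
\end{example}

\end{document}
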